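\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ra}{R^{\mathrm a}}
\newcommand{\ma}{m^{\mathrm a}}
\newcommand{\Va}{V^{\mathrm a}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}}

\title{Land, Aggregate Risk, and Infinite Debt Rollover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under certainty, public debt can replace a land bubble and be rolled over forever in a Pareto efficient equilibrium. We show that arbitrarily small permanent growth shocks reverse this conclusion. In life-cycle economies with land, with or without capital, and with relative risk aversion at most 2, noncontingent debt of any maturity can be rolled over only in equilibria that violate the Cass criterion. These equilibria are Pareto inefficient whenever land has nonnegligible value in some equilibrium. The bound 2 is sharp. For two-period lives we give necessary and sufficient conditions on primitives. With i.i.d.\ growth shocks, rollover is possible if and only if an inefficient equilibrium exists, and it is impossible under the condition that makes a land bubble necessary.
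\end{abstract}

\section{Introduction}

When can a government roll over its debt forever if growth is uncertain? Under certainty, the classical answer ties rollover to dynamic inefficiency \citep{Diamond1965,Tirole1985}, and holds that productive land removes both \citep{McCallum1987,Homburg1991,Rhee1991}. \citet{HTland} show that this answer is incomplete. In their deterministic economy, debt can be rolled over exactly when land can carry a bubble. Let $\Ra$ be the autarky interest rate, $G_r$ the growth rate of rent, and $G$ the growth rate of income. If $\Ra<G_r<G$, then every equilibrium is bubbly and, under a curvature condition, efficient. Debt can then be rolled over in an economy that has no inefficient equilibrium at all.

Their argument needs bonds and land to earn the same return in every period. With aggregate risk, land is risky while bonds promise fixed payments, and they leave open what becomes of the debt--bubble equivalence and the welfare results. We answer this question.

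It is well known that a run of low growth can make safe debt explode relative to output \citep{Bohn1995,BEM1998,BlanchardWeil2001}. That observation does not settle the matter, because prices respond to shocks. Overlapping generations (OLG) economies can have many equilibria. In some of them interest rates may fall after bad news, or long bonds may lose value just when the government needs relief. An impossibility theorem must cover all equilibria and all ways of managing maturity. Both escape routes are real: each produces rollover in one of our constructions below.

Theorem~\ref{thm:general} concerns economies with heterogeneous households, arbitrary bounded lifetimes, nonstationary fundamentals, land, and possibly capital. Suppose growth has a permanent i.i.d.\ component, however small, and relative risk aversion is at most 2. If any portfolio of noncontingent bonds is rolled over forever, then the Cass criterion fails, and the total value of land and debt vanishes on average relative to output. If some equilibrium keeps the land price comparable to output, as in \citet{HTland}, then every equilibrium with rollover is Pareto inefficient. Without capital and with risk aversion at most 1, the inefficiency conclusion needs no such proviso.

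We then determine exactly when rollover is possible in two-period economies with a vanishing land share. Theorem~\ref{thm:short} allows generic Markov shocks that affect wages and rents differently. One-period debt can be rolled over if and only if rents have finite value at autarky prices and the autarky safe rate is below income growth around every cycle of states. Theorem~\ref{thm:long} treats all maturities under i.i.d.\ growth shocks. With growth rates adjusted for risk,
\begin{equation*}
\text{rollover is possible}\iff\text{some equilibrium is inefficient}\iff G_r<\Ra<G.
\end{equation*}
This debt--inefficiency equivalence takes the place of the debt--bubble equivalence. In the region $\Ra<G_r<G$, land still carries a bubble in every equilibrium, but no noncontingent debt can be rolled over.

Finally, Proposition~\ref{prop:sharp} shows that all three theorems fail for every risk aversion above 2.

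\subsection{Related literature}

Three lines of work are relevant. The first studies bubbles on dividend-paying assets. That a bubble can be necessary for equilibrium goes back to \citet{Wilson1981} and \citet{Tirole1985}. \citet{HTjpe} prove a general theorem, and \citet{HTpnas} treat land under aggregate uncertainty. \citet{BLP2025} classify the equilibria of deterministic two-period economies and rank them by welfare. Our Lemma~\ref{lem:necessity} is a Markov version of the necessity argument. Our contribution concerns whether bonds can replace such a bubble.

The second studies rollover and efficiency under risk. \citet{BlanchardWeil2001} ask whether debt can be rolled over in a dynamically efficient economy, and their examples relate rollover to imperfect risk sharing between generations. \citet{Kocherlakota2023} shows that the yield on very long bonds is the relevant interest rate. \citet{AbelPanageas2024} obtain rollover without capital overaccumulation when shocks hit the durability of capital and productivity growth is constant, a case that Assumption~\ref{asmp:shock} excludes. \citet{AiyagariPeled1991}, \citet{CG1999}, and \citet{BloiseReichlin2023} characterize efficiency through dominant roots and Cass-type series. Their tests detect inefficiency when equilibrium interest rates are uniformly below growth, but do not exclude rollover at the boundary where efficient bubbles lie. \citet{BarbieHillebrand2018} show that inefficiency permits a bubble whose return is free to vary with the state. To our knowledge, the general implication from rollover of noncontingent debt to inefficiency is new, as are the exact conditions with land. The proof of Theorem~\ref{thm:long} uses the idea of \citet{Angeletos2002} and \citet{BueraNicolini2004} that maturity can substitute for contingency.

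The third studies uniqueness. \citet{KLMW1991} obtain uniqueness results for deterministic OLG economies under gross substitutes. The threshold 2 is familiar from work on cycles and sunspots with two-period lives \citep{Grandmont1985,AzariadisGuesnerie1986} and from two-good exchange economies; see the survey by \citet{TodaWalsh2024}. We need a comparison of equilibria on an infinite event tree. It combines an inequality at geometric-mean prices with the cutoff method of electrical network theory \citep{LyonsPeres2016}.

\section{Environment and noncontingent debt}\label{sec:model}

Uncertainty is described by an infinite event tree $\Sigma$ with root $0$. A node $\sigma$ has a date $t(\sigma)$, a nonempty set of successors $\sigma^+$, and, unless it is the root, a predecessor $\sigma^-$. We write $\tau\succeq\sigma$ if $\tau$ equals or descends from $\sigma$. There is one good at each node. We measure all quantities at $\sigma$, except bond face values, in units of a trend $A_\sigma>0$ that absorbs population and productivity growth. The constant $N$ in the assumptions may be arbitrarily large.

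\subsection{Households}

Household $i$ is born at a node and lives at that node and all its descendants up to a final date. Call this set of nodes $\Sigma_i$. A household may stand for a whole group within a cohort. Its utility is $\sum_{\sigma\in\Sigma_i}u_{i\sigma}(c_{i\sigma})$, where $u_{i\sigma}$ incorporates probabilities and discounting.

\begin{asmp}[Households]\label{asmp:households}
Each node has at most $N$ successors. At most $N$ households are born at each node, at least one of them lives for two or more dates, and none lives for more than $N$ dates. Each $u_{i\sigma}$ is twice continuously differentiable with $u_{i\sigma}'>0$, and for all $c>0$ and $\sigma,\tau\in\Sigma_i$,
\begin{equation*}
\frac1N\le-\frac{cu_{i\sigma}''(c)}{u_{i\sigma}'(c)}\le2,\qquad \frac{u_{i\sigma}'(1)}{u_{i\tau}'(1)}\le N.
\end{equation*}
\end{asmp}

Household $i$ receives non-asset income $e_{i\sigma}$. Land is in unit supply and pays rent $r_\sigma\ge0$. The initial landholdings $x_i\ge0$ sum to one and are zero for households not born at the root.

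\subsection{Land and capital}

\begin{asmp}[Technology]\label{asmp:technology}
One of the following holds.
\begin{enumerate}[(i)]
\item \emph{No capital.} Incomes and rents are exogenous, with $e_{i\sigma}\ge1/N$ and $\sum_ie_{i\sigma}+r_\sigma\le N$.
\item \emph{Capital.} At the root, incomes and rent are as in (i), with the return on initial capital counted in $e_{i0}$. At $\sigma\ne0$, gross output is $F_\sigma(K_{\sigma^-},1,1)$, where $K_{\sigma^-}$ is investment at $\sigma^-$ and
\begin{equation*}
F_\sigma(K,H,X)=\left(\phi^K_\sigma K^\alpha+\phi^H_\sigma H^\alpha+\phi^X_\sigma X^\alpha\right)^{1/\alpha}+\phi^0_\sigma K.
\end{equation*}
Here $\alpha\in(0,1)$, $\phi_\sigma^K,\phi_\sigma^H\ge1/N$, $\phi_\sigma^X,\phi_\sigma^0\ge0$, and $F_\sigma(N,1,1)\le N$. The marginal products of capital, labor, and land are $R^K_\sigma$, $w_\sigma$, and $r_\sigma$. Incomes are $e_{i\sigma}=w_\sigma\ell_{i\sigma}$, where the labor endowments satisfy $\ell_{i\sigma}\ge1/N$ and $\sum_i\ell_{i\sigma}=1$.
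\end{enumerate}
\end{asmp}

Case (i) is the reduced form of any constant-returns technology in labor and land whose factor incomes obey these bounds. In case (ii) the elasticity of substitution exceeds one. In both cases output is comparable to the trend, and the land share may vanish at any speed or be zero throughout. Terms involving capital are read as zero in case (i), and so is $R_\sigma^KK_{\sigma^-}$ at the root.

\subsection{Equilibrium and efficiency}

Households trade a complete set of one-period contingent claims from birth onward. Let $q_\sigma>0$ be the date-0 price of one trend unit at $\sigma$, and let $P_\sigma\ge0$ be the ex-dividend land price. We normalize $q_0(P_0+r_0)=1$. This leaves out only equilibria in which land is worthless, and those cannot support debt.

An \emph{equilibrium} consists of $(q,P)$, consumption, and, in case (ii), positive investment, such that each $c_i$ maximizes utility subject to
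\begin{equation}
\sum_{\sigma\in\Sigma_i}q_\sigma(c_{i\sigma}-e_{i\sigma})\le x_i, \label{eq:budget}
\end{equation}
investment satisfies $q_\sigma=\sum_{\tau\in\sigma^+}q_\tau R_\tau^K$ in case (ii), and goods and asset markets clear at every $\sigma$:
\begin{align}
\sum_{i:\,\sigma\in\Sigma_i}(c_{i\sigma}-e_{i\sigma})+K_\sigma&=r_\sigma+R_\sigma^KK_{\sigma^-}, \label{eq:goods}\\
\sum_{i:\,\sigma\in\Sigma_i}\ \sum_{\tau\in\Sigma_i,\,\tau\succeq\sigma}q_\tau(c_{i\tau}-e_{i\tau})&=q_\sigma(P_\sigma+r_\sigma+R_\sigma^KK_{\sigma^-}). \label{eq:assets}
\end{align}
These conditions imply
\begin{equation}
q_\sigma P_\sigma=\sum_{\tau\in\sigma^+}q_\tau(P_\tau+r_\tau). \label{eq:pricing}
\end{equation}
The fundamental value $V_\sigma$ is the value at $\sigma$ of all later rents, and the bubble is $B_\sigma\coloneqq P_\sigma-V_\sigma\ge0$.

An equilibrium is \emph{Pareto efficient} if no feasible allocation makes every household weakly better off and some household strictly better off. Because households are identified by their birth nodes, this is conditional efficiency. Inefficiency in this sense is a strong conclusion, since it does not rest on the absence of insurance before birth.

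\subsection{Government debt}

A bond of maturity $n$ pays one unit of the good $n$ dates later in every state. Its price at $\sigma$, in goods, is
\begin{equation*}
b_{n\sigma}\coloneqq\sum_{\tau\succeq\sigma,\ t(\tau)=t(\sigma)+n}\frac{q_\tau/A_\tau}{q_\sigma/A_\sigma}.
\end{equation*}
The government leaves node $\sigma$ with face values $(f_{n\sigma})_{n\ge1}$ outstanding, where $\sum_n|f_{n\sigma}|b_{n\sigma}<\infty$. Face values may depend on the whole history and may be negative, so the government can buy some maturities and issue others. Let $D_\sigma$ be the market value of the debt. A zero primary balance means
\begin{equation}
A_\sigma D_\sigma=\sum_{n\ge1}f_{n\sigma}b_{n\sigma},\qquad A_\tau D_\tau=\sum_{n\ge1}f_{n\sigma}b_{n-1,\tau}\quad(\tau\in\sigma^+). \label{eq:rollover}
\end{equation}
In particular, $q_\sigma D_\sigma=\sum_{\tau\in\sigma^+}q_\tau D_\tau$. \emph{Infinite debt rollover} means that \eqref{eq:rollover} holds with $D\ge0$ and $D_0>0$. It is \emph{one-period} if $f_{n\sigma}=0$ for $n\ge2$.

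Following \citet{HTland}, we give the proceeds $D_0$ to the initial landowners in proportion to their holdings. If land then trades at $\widetilde P\ge0$, the equilibrium conditions are those above with $P=\widetilde P+D$. Conversely, an equilibrium without debt and a policy with $D\le P$ give an equilibrium with debt and land price $\widetilde P=P-D$. We have therefore shown the following.

\begin{lem}[Consolidation]\label{lem:consolidation}
Infinite debt rollover is possible if and only if some equilibrium without debt admits a solution of \eqref{eq:rollover} with $0\le D\le P$ and $D_0>0$. The equilibria with and without debt have the same allocation and state prices.
\end{lem}

We say that such an equilibrium \emph{supports rollover}. Since $\widetilde P\ge0$ satisfies \eqref{eq:pricing}, we have $\widetilde P\ge V$ and hence $D\le B$. Thus rollover still requires a bubble. It is the converse that fails.

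\section{When risk precludes debt rollover}\label{sec:general}

\subsection{Permanent shocks}

Take an economy $\cE$ as in \S\ref{sec:model} and a probability vector $\hat\pi\gg0$ on $\{1,\dots,J\}$, where $J\ge2$. Define the economy $\cE\otimes\hat\pi$ as follows. Its nodes are pairs $(\nu,\zeta)$, where $\nu$ is a node of $\cE$ and $\zeta\in\{1,\dots,J\}^{t(\nu)}$. Each household born at $\nu$ has a copy born at each $(\nu,\zeta)$. Endowments and technology at $(\nu,\zeta)$ are those at $\nu$, and the utility index is $\hat\pi(\zeta)u_{i\nu}$, where $\hat\pi(\zeta)\coloneqq\prod_l\hat\pi_{\zeta_l}$.

\begin{asmp}[Permanent shocks]\label{asmp:shock}
The economy has the form $\cE\otimes\hat\pi$, and its trend is $A_{(\nu,\zeta)}=\bar A_\nu\prod_l\xi_{\zeta_l}$ with $0<\xi_1<\dots<\xi_J$.
\end{asmp}

Without capital, Assumption~\ref{asmp:shock} says that Hicks-neutral productivity has a geometric random walk component. With capital, the shock also scales the quality of installed capital, as in \citet{Gourio2012}. Let $\pi_j$ be the true probability of $\xi_j$. The restriction on utility holds with $\hat\pi_j\propto\pi_j\xi_j^{1-\gamma}$ if households have a common constant relative risk aversion $\gamma$. It holds with $\hat\pi=\pi$ if they have arbitrary, heterogeneous utilities over consumption relative to the trend, which is the normalization in \citet{HTland}. The economy $\cE$ may contain any other aggregate risk, and $\xi_J/\xi_1$ may be arbitrarily close to one.

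\subsection{Rollover and inefficiency}

Define
\begin{equation*}
Q_t\coloneqq\sum_{t(\sigma)=t}q_\sigma,\qquad \bar P_t\coloneqq\frac1{Q_t}\sum_{t(\sigma)=t}q_\sigma P_\sigma.
\end{equation*}
Up to bounded factors, $Q_t$ is the date-0 value of date-$t$ output, and $\bar P_t$ is the value-weighted mean ratio of land plus debt to output. By \eqref{eq:pricing}, $\bar P_t\le1/Q_t$. The criterion of \citet{Cass1972}, applied to the value of output, is $\sum_t1/Q_t=\infty$. The following theorem is our main result.

\begin{thm}[Rollover requires inefficiency]\label{thm:general}
Suppose Assumptions \ref{asmp:households}--\ref{asmp:shock} hold. Every equilibrium that supports rollover, with any maturities, satisfies
\begin{equation*}
\sum_{t=0}^\infty\bar P_t\le\sum_{t=0}^\infty\frac1{Q_t}<\infty.
\end{equation*}
Every such equilibrium is Pareto inefficient if either of the following holds:
\begin{enumerate}[(a)]
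\item some equilibrium satisfies $\inf_\sigma P_\sigma>0$;
\item there is no capital and relative risk aversion is at most 1.
\end{enumerate}
\end{thm}

The first conclusion excludes every equilibrium with a zero primary balance in which debt is positive and the value of either debt or land stays bounded away from zero relative to output. Condition (a) holds whenever it holds in $\cE$. It therefore covers the case in which $\cE$ is deterministic and has an asymptotically bubbly equilibrium.

The argument runs as follows. In trend units, the permanent shock changes no fundamental, so it is a sunspot in the sense of \citet{CassShell1983}. If the equilibrium ignores this sunspot, the land price in goods moves one for one with the shock while bond prices do not move at all. After enough low shocks the debt would exceed the total value of land and debt. Rollover therefore requires a sunspot equilibrium. Now add an independent copy of the sunspot. Letting prices follow the original or the copy gives two distinct equilibria of one economy, with the same $Q_t$. We show that two such equilibria cannot satisfy the Cass criterion. The same comparison gives the following result, which needs no assumption on the form of aggregate risk.

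\begin{prop}[Uniqueness of efficient equilibrium]\label{prop:unique}
Under Assumptions \ref{asmp:households} and \ref{asmp:technology} and either (a) or (b), at most one equilibrium is Pareto efficient.
\end{prop}

\section{When debt rollover survives risk}\label{sec:two}

To obtain exact conditions, we turn to two-period lives without capital. We drop Assumption~\ref{asmp:shock} for now. The state $s$ follows an irreducible Markov chain with transition matrix $\Pi$ on a finite set $S$, and $\Sigma$ consists of the histories with positive probability. One household is born at each node, and the initial old own the land. Utility is $u(c^y)+\beta\,\mathrm E\,u(c^o)$ over consumption in goods, where $u'(c)=c^{-\gamma}$ and $\beta,\gamma>0$.

The trend is the income of the young, which grows by the factor $G(s,s')>0$. The old receive $\omega(s)>0$ times this income. Rent is initially positive and grows, in goods, by the factor $G_r(s,s')>0$. At autarky, the one-period state prices and the safe rate are
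\begin{equation*}
\ma(s,s')\coloneqq\beta\Pi(s,s')\bigl(G(s,s')\omega(s')\bigr)^{-\gamma},\qquad \Ra(s)\coloneqq\Bigl(\sum_{s'}\ma(s,s')\Bigr)^{-1}.
\end{equation*}
We write $G_\tau$, $\omega_\tau$, and $\ma_\tau$ for the values on the transition into node $\tau$, and put $y_\tau\coloneqq P_\tau+r_\tau$. The young consume $1-P_\sigma$ and the old consume $\omega_\sigma+y_\sigma$. An equilibrium is thus a function $P:\Sigma\to(0,1)$ such that
\begin{equation}
P_\sigma=\sum_{\tau\in\sigma^+}m_\tau G_\tau y_\tau,\qquad m_\tau\coloneqq\ma_\tau\left(\frac{1-P_\sigma}{1+y_\tau/\omega_\tau}\right)^\gamma, \label{eq:euler}
\end{equation}
with $q_\tau/q_\sigma=m_\tau G_\tau$. Since only one household saves at each node, it makes no difference here whether private contingent claims exist.

\begin{asmp}[Vanishing land share]\label{asmp:share}
The product of $G_r/G$ around every cycle of the chain is less than one.
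\end{asmp}

Equation \eqref{eq:euler} determines $P_\sigma$ from the prices at the successors. Solving backward from a distant date and passing to a pointwise limit shows that an equilibrium exists.

\subsection{One-period debt}

A \emph{riskless steady state} is a function $p:S\to(0,1)$ that solves \eqref{eq:euler} with zero rents and for which $G(s,s')p(s')$ is the same for all $s'$ that can follow $s$. It describes a stationary bubble whose return happens to be safe.

\begin{asmp}[Nondegenerate risk]\label{asmp:generic}
There is no riskless steady state.
\end{asmp}

Assumption~\ref{asmp:generic} fails in a deterministic economy with $\Ra<G$. As soon as some state has two successors, it holds for almost every growth matrix $G$.\footnote{Put $X(s)=G(s,s')p(s')$. Then \eqref{eq:euler} reads $p(s)(1-p(s))^{-\gamma}=\beta X(s)^{1-\gamma}\sum_{s'}\Pi(s,s')(1+\omega(s')/p(s'))^{-\gamma}$. If $\gamma\ne1$, then $p$ determines $X$ smoothly. If $\gamma=1$, then $X$ drops out and there is at most one solution $p$, as one sees by comparing two solutions at the state where their ratio is largest. In either case the exceptional matrices form a smooth image of an $|S|$-dimensional set, while there are more than $|S|$ possible transitions.}

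Let $\rho$ be the spectral radius of the matrix with entries $\ma(s,s')G_r(s,s')$. Rents have finite value at autarky prices exactly when $\rho<1$. Let $\kappa$ be the largest geometric mean of $\Ra(s)/G(s,s')$ around a cycle of the chain. With a single state, $\rho=G_r/\Ra$ and $\kappa=\Ra/G$.

\begin{thm}[Criterion for one-period debt]\label{thm:short}
Suppose $\gamma\le2$ and Assumptions \ref{asmp:share} and \ref{asmp:generic} hold. One-period rollover is possible if and only if
\begin{equation*}
\rho<1\quad\text{and}\quad\kappa<1.
\end{equation*}
Every equilibrium that supports it is Pareto inefficient. If $\rho\ge1$, every equilibrium is bubbly and Pareto efficient and satisfies $\inf_\sigma P_\sigma>0$.
\end{thm}

The condition $\kappa<1$ is a worst-case comparison of interest and growth. The condition $\rho<1$ comes from land, and it says that interest rates can also be too low for rollover. If it fails, land must carry a bubble comparable to output. That bubble raises equilibrium returns to the rate of growth and leaves no margin for bad shocks. Neither condition involves the level of rent, so an arbitrarily small land share can decide the outcome.

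\subsection{Longer maturities}

In the \emph{i.i.d.\ economy}, state $j\in\{1,\dots,J\}$ is drawn with probability $\pi_j>0$ at each date, $\omega$ is constant, and income and rent grow by the factors $G\xi_j$ and $G_r\xi_j$. Here $J\ge2$, $\xi_1<\dots<\xi_J$, and $G_r<G$ are constants. We normalize $\sum_j\pi_j\xi_j^{1-\gamma}=\sum_j\pi_j\xi_j^{-\gamma}$, so that $G$ and $G_r$ are mean growth rates under the autarky risk-neutral probabilities and $\xi_1<1$. The autarky rate is constant, and
\begin{equation*}
\rho=G_r/\Ra,\qquad\kappa=\Ra/(\xi_1G).
\end{equation*}
Assumptions \ref{asmp:shock} and \ref{asmp:share} hold. So does Assumption~\ref{asmp:generic}, because \eqref{eq:euler} forces any steady state $p$ to be constant.

\begin{thm}[Debt--inefficiency equivalence]\label{thm:long}
In the i.i.d.\ economy with $\gamma\le2$, the following are equivalent:
\begin{enumerate}[(i)]
\item infinite debt rollover is possible with some choice of maturities;
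\item some equilibrium without debt is Pareto inefficient;
\item $G_r<\Ra<G$.
\end{enumerate}
When they hold, maturities $1,\dots,J$ suffice, and every equilibrium that supports rollover is Pareto inefficient.
\end{thm}

By Theorem~\ref{thm:short}, one-period debt suffices exactly when $G_r<\Ra<\xi_1G$. Managing maturity thus raises the upper threshold from worst-case growth to risk-adjusted growth. Our construction allows the government to hold long and short positions, and we do not bound their size. No maturity policy moves the lower threshold. Hence the whole region $\Ra<G_r<G$, in which \citet{HTland} establish rollover, is lost at every positive level of risk.

\subsection{The bound on risk aversion}

\begin{prop}[Sharpness]\label{prop:sharp}
For every $\gamma>2$, there is an i.i.d.\ economy with $\Ra<G_r<G$ that has a Pareto efficient equilibrium supporting one-period rollover with $\inf_\sigma D_\sigma>0$.
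\end{prop}

This economy meets every hypothesis of Theorems \ref{thm:general}--\ref{thm:long}, including (a), except the bound on risk aversion. In it, income effects are so strong that the young absorb a larger debt only at a lower interest rate. A bad shock then reduces the cost of debt service by enough to bring the debt ratio back.

\section{Conclusion}

Under certainty, a land bubble is enough for infinite debt rollover. With permanent growth shocks and relative risk aversion at most 2, a bubble that keeps pace with output cannot be replaced by noncontingent debt of any maturity. Rollover requires a failure of the Cass criterion, and in the i.i.d.\ two-period economy it is possible exactly when an inefficient equilibrium exists. The classical view that rollover signals inefficiency, and that land can prevent both, thus holds under risk in a region where it fails under certainty.

Some questions remain. We prove the converse implication, from inefficiency to rollover, only for two-period lives. We do not know whether the second part of Theorem~\ref{thm:general} holds without (a) or (b). We also assume additive utility and exclude uninsurable idiosyncratic risk. Finally, our results concern promises fixed in goods. A liability indexed to the bubble itself can be rolled over whenever a bubble exists.

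\appendix

\section{Proofs}

The letter $C$ denotes a positive constant that does not depend on the node or the household and may change from line to line. Assumptions \ref{asmp:households} and \ref{asmp:technology} hold in \S\S\ref{app:prelim}--\ref{app:general}.

\subsection{Bounds and a consequence of efficiency}\label{app:prelim}

\begin{lem}\label{lem:bounds}
Suppose each $c_i$ is optimal at prices $q\gg0$, incomes are bounded above and away from zero, and consumption is bounded above. Then $c_{i\sigma}\ge1/C$ and $1/C\le q_\tau/q_{\tau^-}\le C$. These hypotheses hold in every equilibrium, and with capital we also have $1/C\le K_\sigma\le N$.
\end{lem}

\begin{proof}
Let $\bar q$ be the largest price on $\Sigma_i$. Household $i$ spends at least $\bar q/C$, and $\Sigma_i$ has at most $C$ nodes, so $q_\nu c_{i\nu}\ge\bar q/C$ at some $\nu$. Hence $c_{i\nu}\ge1/C$ and $q_\nu\ge\bar q/C$. For each $\sigma\in\Sigma_i$, the first-order conditions give $u_{i\sigma}'(c_{i\sigma})\le Cu_{i\nu}'(c_{i\nu})\le Cu_{i\sigma}'(1)$. The lower bound on risk aversion yields $c_{i\sigma}\ge1/C$. Marginal utilities, and hence prices, are then comparable across $\Sigma_i$, and every edge of the tree lies in some $\Sigma_i$.

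In equilibrium, feasibility bounds output, consumption, and investment by $N$. With capital, the wage lies between $(\phi_\sigma^H)^{1/\alpha}$ and $C$. Finally $R_\tau^K\le q_{\tau^-}/q_\tau\le C$ and $R_\tau^K\ge K_{\tau^-}^{\alpha-1}/C$, which bounds capital below.
\end{proof}

The next lemma is a transfer argument of the kind used by \citet{Cass1972} and \citet{CG1999}.

\begin{lem}\label{lem:transfer}
An equilibrium is inefficient if some $\epsilon:\Sigma\to[0,1]$, not identically zero, satisfies $\sum_{\tau\in\sigma^+}q_\tau\epsilon_\tau\ge q_\sigma(\epsilon_\sigma+\epsilon_\sigma^2)$ for all $\sigma$.
\end{lem}

\begin{proof}
At each $\sigma$ select a newborn household that lives for at least two dates. It pays $T_\sigma=\delta(\epsilon_\sigma+\epsilon_\sigma^2/2)$ at $\sigma$ and receives $T_\tau$ at each $\tau\in\sigma^+$. The value of its net receipts is at least $\delta Z_\sigma/2$, where $Z_\sigma\coloneqq q_\sigma\epsilon_\sigma^2+\sum_{\tau\in\sigma^+}q_\tau\epsilon_\tau^2$. By Lemma~\ref{lem:bounds}, $u_{i\sigma}(c+z)-u_{i\sigma}(c)\ge u_{i\sigma}'(c)(z-Cz^2)$ at equilibrium consumption $c$ whenever $|z|\le1/C$. The utility gain, divided by the multiplier on \eqref{eq:budget}, is therefore at least $(\delta/2-C\delta^2)Z_\sigma$. For small $\delta>0$, nobody loses and some household gains. Waiving the payment at the root balances resources at every node.
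\end{proof}

A \emph{cutoff} is a finitely supported function $\eta:\Sigma\to[0,1]$ with $\nabla\eta_\tau\coloneqq\eta_{\tau^-}-\eta_\tau\ge0$ for all $\tau\ne0$. For positive weights $g$ on $\Sigma$, put $\|\eta\|_g^2\coloneqq\sum_{\tau\ne0}g_\tau(\nabla\eta_\tau)^2$. Borrowing a term from network theory, we call $g$ \emph{recurrent} if there are cutoffs $\eta^n\to1$ pointwise with $\|\eta^n\|_g\to0$.

\begin{lem}\label{lem:recurrent}
The prices $q$ of an efficient equilibrium are recurrent.
\end{lem}

\begin{proof}
Fix $T$. Put $\epsilon^T=1$ at date $T$, and define $\epsilon^T\in(0,1)$ at earlier dates by
\begin{equation*}
\frac{q_\sigma\epsilon_\sigma^T}{1-\epsilon_\sigma^T}=\sum_{\tau\in\sigma^+}q_\tau\epsilon_\tau^T.
\end{equation*}
The recursion is monotone, so $\epsilon_\sigma^T$ decreases in $T$. The limit satisfies the inequality in Lemma~\ref{lem:transfer} and is therefore zero. Let $\eta_\sigma^T=\prod_{\nu\preceq\sigma}(1-\epsilon_\nu^T)$ up to date $T$ and zero afterward. These cutoffs converge to one. Set $\eta^T_{0^-}=1$ and $L_\sigma=q_\sigma\epsilon^T_\sigma(\eta^T_{\sigma^-})^2$. Then $q_\sigma(\nabla\eta^T_\sigma)^2$ equals $L_\sigma-\sum_{\tau\in\sigma^+}L_\tau$ before date $T$ and equals $L_\sigma$ at date $T$. Summing gives $\|\eta^T\|_q^2\le L_0=q_0\epsilon_0^T\to0$.
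\end{proof}

\subsection{Comparison of equilibria}

\begin{lem}\label{lem:comparison}
Let $q$ be the prices of an equilibrium. Suppose that either
\begin{enumerate}[(1)]
\item $q'$ are the prices of a second equilibrium, or
\item there is no capital, $0\ll q'\le q$, and the demands at $q'$ under \eqref{eq:budget} satisfy $\sum_i(c'_{i\sigma}-e_{i\sigma})\le r_\sigma$ for all $\sigma$.
\end{enumerate}
If $g\coloneqq\sqrt{qq'}$ is recurrent, then $q=q'$, and in case (1) the two equilibria coincide.
\end{lem}

\begin{proof}
Primes denote quantities at $q'$. Lemma~\ref{lem:bounds} applies to both price systems. Put $\theta=\sqrt{q'/q}$ and $d(v,v')=(\sqrt v-\sqrt{v'})^2$.

A household has net demand $z_{i\sigma}=c_{i\sigma}-e_{i\sigma}$. With capital, we add a firm born at each $\sigma$. It lives on $\{\sigma\}\cup\sigma^+$, has $x_i=0$, and has net demand $K_\sigma$ at $\sigma$ and $-R_\tau^KK_\sigma$ at $\tau\in\sigma^+$. Call households and firms \emph{traders}, and let $I(\tau)$ be the set of traders alive at $\tau$ and born earlier. In equilibrium,
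\begin{equation}
\sum_\sigma q_\sigma z_{i\sigma}=x_i,\qquad\sum_iz_{i\sigma}=r_\sigma,\qquad\sum_{i\in I(\tau)}\sum_{\sigma\succeq\tau}q_\sigma z_{i\sigma}=q_\tau(P_\tau+r_\tau)\ge0\quad(\tau\ne0). \label{eq:traders}
\end{equation}
At each node of a trader's life, define
\begin{equation}
h^0\coloneqq g(z+z')-qz-q'z'=-q(1-\theta)^2z+g(1-\theta)(z'-z). \label{eq:h0}
\end{equation}
For a household let $h=h^0+g\,d(e,e')$. For a firm let $h=h^0$ at birth and $h=h^0-g[d(w,w')+d(r,r')]$ at the successors. Without capital, $h=h^0$. We bound the sum of $h$ at a node from above and its sum over a life from below, and then compare the two.

\step{1}{Sum at a node.} In case (1), market clearing gives $\sum_ih^0_{i\sigma}=g\,d(r,r')-d(qr,q'r')$. With capital and $\sigma\ne0$, we have $\sum_id(e_i,e_i')=d(w,w')$. In all other cases $e=e'$ and $r=r'$. Hence $\sum_ih_{i\sigma}=-d(qr,q'r')$. In case (2), $\sum_ih_{i\sigma}=q(1-\theta)(\theta\sum_iz'_{i\sigma}-r)$ with $\theta\le1$. In both cases,
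\begin{equation}
\sum_ih_{i\sigma}\le0. \label{eq:node}
\end{equation}

\step{2}{Sum over a household's life.} Let $\lambda_i,\lambda_i'$ be the multipliers on \eqref{eq:budget}. Put $k_i=\sqrt{\lambda_i/\lambda_i'}$ and $a_{i\sigma}=\theta_\sigma/k_i$. The first-order conditions give $u'(c')/u'(c)=a^2$ at each node. Because relative risk aversion is at most 2, the function $c\sqrt{u'(c)}$ is nondecreasing. If $a\le1$, then $c'\ge c$ and so $ac'\ge c$. If $a\ge1$, both inequalities reverse. Thus $(1-a)(ac'-c)\ge0$.

Since $g/a=k_iq$ and $ga=q'/k_i$, the two budget constraints give
\begin{align*}
\sum_\sigma h_{i\sigma}&=(k_i+k_i^{-1}-2)x_i+\sum_\sigma g\left[(1-a^{-1})z+(1-a)z'+d(e,e')\right]\\
&=(k_i+k_i^{-1}-2)x_i+\sum_\sigma g\left[a^{-1}(1-a)(ac'-c)+d(e/a,ae')\right].
\end{align*}
With $\hat a=a\sqrt{e'/e}$, we have $d(e/a,ae')=\sqrt{ee'}(\hat a+\hat a^{-1}-2)\ge\sqrt{ee'}(\log\hat a)^2$. Put $\delta_i=\max_\sigma|\log\hat a_{i\sigma}|$, and let $g_i$ be the value of $g$ at the birth node. Then
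\begin{equation}
\sum_\sigma h_{i\sigma}\ge(k_i+k_i^{-1}-2)x_i+g_i\delta_i^2/C. \label{eq:life}
\end{equation}

\step{3}{Sum over a firm's life.} For the firm born at $\sigma$, put $k_i=1$ and $\delta_i=|K-K'|$, where $K=K_\sigma$. We show that \eqref{eq:life} holds again. Fix $\tau\in\sigma^+$. Let $v=(K,1,1)$, let $Y$ be the first term of $F_\tau(v)$, let $\mu_j$ be the marginal products of that term, and let $s_j=\mu_jv_j/Y$. With $n_j=(v_j'Y/(v_jY'))^\alpha$, we have $\sum_js_j=\sum_js_jn_j=1$ and $\mu_j'=\mu_jn_j^{-(1-\alpha)/\alpha}$. The $n_j$ lie in $[1/C,C]$, where negative powers are uniformly convex. Hence
\begin{equation*}
\sum_j\sqrt{\mu_j\mu_j'}\,v_j=Y\sum_js_jn_j^{-\frac{1-\alpha}{2\alpha}}\ge Y+\frac1C\sum_js_j(n_j-1)^2\ge Y+\frac{\delta_i^2}C.
\end{equation*}
The last step holds because the shares of capital and labor are at least $1/C$ and the ratio of their $n_j$ is $(K'/K)^\alpha$. Add the same inequality with the two equilibria exchanged. Writing $R=R_\tau^K=\mu_1+\phi_\tau^0$ and using $\sqrt{RR'}\ge\sqrt{\mu_1\mu_1'}+\phi_\tau^0$ and $F_\tau=RK+w+r$, we obtain
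\begin{equation*}
\sqrt{RR'}(K+K')-RK-R'K'\ge d(w,w')+d(r,r')+\delta_i^2/C.
\end{equation*}
The sum of $h^0$ over the firm's life is $g_\sigma(K+K')-\sum_\tau g_\tau(RK+R'K')$. The investment condition and the Cauchy--Schwarz inequality give $g_\sigma\ge\sum_\tau g_\tau\sqrt{RR'}$. Combining these facts proves \eqref{eq:life}.

\step{4}{Sum beyond an edge.} For $\tau\ne0$, let $H_\tau=\sum_{i\in I(\tau)}\sum_{\sigma\succeq\tau}h_{i\sigma}$, and let $\Delta_\tau$ be the sum of $\delta_i$ over traders born within $N$ edges of $\tau$. By Lemma~\ref{lem:bounds}, $\delta_i\le C$ and $\Delta_\tau\le C$. We claim that
\begin{equation}
H_\tau\le Cg_\tau\Delta_\tau. \label{eq:flux}
\end{equation}
Factor prices are uniformly Lipschitz in capital on $[1/C,N]$. For a household, it follows that $|\log a_{i\sigma}|\le\delta_i+C|K_{\sigma^-}-K'_{\sigma^-}|$. Also $|\log(c'/c)|\le2N|\log a|$ and $\theta_\sigma/\theta_\tau=a_{i\sigma}/a_{i\tau}$. A firm in $I(\tau)$ contributes only the node $\sigma=\tau$. Each term in $H_\tau$ therefore satisfies
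\begin{equation*}
|\log(\theta_\sigma/\theta_\tau)|+|z'_{i\sigma}-z_{i\sigma}|+|h_{i\sigma}-h^0_{i\sigma}|/g_\sigma\le C\Delta_\tau.
\end{equation*}
Suppose $\theta_\tau\le1$. Then $|1-\theta_\sigma|\le C$ and $|(1-\theta_\sigma)^2-(1-\theta_\tau)^2|\le C\theta_\tau\Delta_\tau$. Since $q_\sigma\le Cq_\tau$ and $q_\tau\theta_\tau=g_\tau$, \eqref{eq:h0} gives
\begin{equation*}
H_\tau\le-(1-\theta_\tau)^2\sum_{i\in I(\tau)}\sum_{\sigma\succeq\tau}q_\sigma z_{i\sigma}+Cg_\tau\Delta_\tau.
\end{equation*}
The first term is nonpositive by \eqref{eq:traders}, which proves \eqref{eq:flux}. If $\theta_\tau>1$, we are in case (1), and we exchange the two equilibria, which leaves $h$, $g$, and $\delta_i$ unchanged.

\step{5}{Summation by parts.} Let $\eta$ be a cutoff and $\eta_i$ its value at the birth node of $i$. All sums below are finite. By \eqref{eq:node} and \eqref{eq:flux},
\begin{equation*}
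\sum_i\eta_i^2\sum_\sigma h_{i\sigma}\le\sum_{i,\sigma}(\eta_i^2-\eta_\sigma^2)h_{i\sigma}=\sum_{\tau\ne0}(\eta_{\tau^-}^2-\eta_\tau^2)H_\tau\le C\sum_{\tau\ne0}g_\tau(\nabla\eta_\tau)\,\eta_{\tau^-}\Delta_\tau.
\end{equation*}
For each trader counted in $\Delta_\tau$, the value $\eta_{\tau^-}$ is at most $\eta_i$ plus the sum of $\nabla\eta$ over the at most $N+1$ edges that join $\tau^-$ to its birth node. The weights $g$ are comparable over such distances, and each trader and each edge is counted at most $C$ times. Put $W=\sum_i\eta_i^2g_i\delta_i^2$. The Cauchy--Schwarz inequality, $\delta_i\le C$, and \eqref{eq:life} give
\begin{equation*}
\eta_0^2\sum_i(k_i+k_i^{-1}-2)x_i+W/C\le C\sqrt W\,\|\eta\|_g+C\|\eta\|_g^2.
\end{equation*}
Both terms on the left are therefore at most $C\|\eta\|_g^2$. Recurrence implies that every $\delta_i$ is zero and that $k_i=1$ for each initial landowner. Hence $K=K'$, $e=e'$, and $\theta=k_i$ on $\Sigma_i$ for each household. Since the sets $\Sigma_i$ cover all edges, $\theta\equiv1$. Then $c=c'$, and in case (1), $P=P'$ by \eqref{eq:assets}.
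\end{proof}

\subsection{Proofs of Proposition~\ref{prop:unique} and Theorem~\ref{thm:general}}\label{app:general}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
By Lemma~\ref{lem:recurrent}, it suffices to show that at most one equilibrium has recurrent prices.

Under (a), let $(q^*,P^*)$ be an equilibrium with $\inf P^*>0$, and put $M_\sigma=q_\sigma^*(P_\sigma^*+r_\sigma^*)$. Then $q^*\le CM$, $M_0=1$, and $\sum_{\tau\in\sigma^+}M_\tau\le M_\sigma$. Every cutoff thus satisfies $\|\eta\|_{q^*}^2\le C\sum_{\tau\ne0}M_\tau\nabla\eta_\tau\le C$. For $g=\sqrt{qq^*}$ we have $\|\eta\|_g^2\le\|\eta\|_q\|\eta\|_{q^*}$. So $g$ is recurrent whenever $q$ is, and Lemma~\ref{lem:comparison} shows that the two equilibria coincide.

Under (b), we first recall why goods are gross substitutes. Let $q''\le q$ with equality at $\sigma$, and suppose $c''_{i\sigma}>c_{i\sigma}$. Then the multipliers satisfy $\lambda_i''<\lambda_i$, so $c_i''>c_i$ at every node. Since $cu'(c)$ is nondecreasing, $\lambda_i''q''c_i''\ge\lambda_iqc_i$, and so $q''c_i''>qc_i$ at every node. This is impossible because wealth has not risen. Hence $c''_{i\sigma}\le c_{i\sigma}$.

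Now let $q$ and $q'$ be recurrent equilibrium prices, and put $q''=\min(q,q')$. At each node $q''$ agrees with one of the two, so demand at $q''$ does not exceed supply. The weights $\sqrt{qq''}\le q$ are recurrent, and case (2) of Lemma~\ref{lem:comparison} gives $q''=q$. By symmetry $q''=q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take an equilibrium such that either $\sum_t1/Q_t=\infty$, or it is efficient and (a) or (b) holds. We show that it does not support rollover.

\step{1}{The equilibrium ignores the shock.} The economy $(\cE\otimes\hat\pi)\otimes\hat\pi$, with nodes $(\nu,\zeta,\zeta')$, satisfies Assumptions \ref{asmp:households} and \ref{asmp:technology} with a larger $N$. It has an equilibrium with prices $q_{(\nu,\zeta)}\hat\pi(\zeta')$ in which quantities and the land price are those at $(\nu,\zeta)$. Indeed, first-order conditions, budgets, and market clearing all carry over. In particular, it inherits (a) or (b). Exchanging $\zeta$ and $\zeta'$ gives a second equilibrium. Let $g$ be the geometric mean of the two price systems.

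Suppose $\sum_t1/Q_t=\infty$. The sum of $g$ over date $t$ is at most $Q_t$. With $S_t=\sum_{l=1}^t1/Q_l$, the cutoffs $\eta_\sigma^T=\max\{1-S_{t(\sigma)}/S_T,0\}$ converge to one and satisfy $\|\eta^T\|_g^2\le1/S_T$. By Lemma~\ref{lem:comparison}, the two equilibria coincide.

Suppose instead that the equilibrium is efficient. The cutoffs of Lemma~\ref{lem:recurrent}, read as functions of $(\nu,\zeta)$ or of $(\nu,\zeta')$, show that both price systems are recurrent. By the preceding proof, the two equilibria again coincide.

In both cases $q_{(\nu,\zeta)}=\bar q_\nu\hat\pi(\zeta)$ for some $\bar q$, and $P_{(\nu,\zeta)}$ depends only on $\nu$.

\step{2}{No rollover.} By Step 1 and the form of the trend, every bond price $b_{n,(\nu,\zeta)}$ depends only on $\nu$. Let $D$ satisfy \eqref{eq:rollover} with $0\le D\le P$, and let $\mu\in[0,1]$ be the least number such that $D\le\mu P$ everywhere. Fix $\sigma=(\nu,\zeta)$. By \eqref{eq:rollover}, the value $A_\tau D_\tau$ at a successor $\tau=(\nu',\zeta j)$ does not depend on $j$. Hence
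\begin{equation*}
D_{(\nu',\zeta j)}=\frac{\xi_1}{\xi_j}D_{(\nu',\zeta1)}\le\mu\frac{\xi_1}{\xi_j}P_{(\nu',\zeta j)}.
\end{equation*}
Put $\vartheta=\sum_j\hat\pi_j\xi_1/\xi_j<1$. Then
\begin{equation*}
q_\sigma D_\sigma=\sum_{\tau\in\sigma^+}q_\tau D_\tau\le\mu\vartheta\sum_{\tau\in\sigma^+}q_\tau P_\tau\le\mu\vartheta q_\sigma P_\sigma.
\end{equation*}
Thus $\mu\le\mu\vartheta$, so $\mu=0$ and $D_0=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}

We now work in the economy of \S\ref{sec:two} under Assumption~\ref{asmp:share}. Every path of the chain splits into cycles and fewer than $|S|$ further transitions. Hence there is $\lambda\in(0,1)$ such that, along any $n$ consecutive transitions,
\begin{equation}
\prod(G_r/G)\le C\lambda^n,\qquad\prod(\Ra/G)\le C\kappa^n. \label{eq:cycles}
\end{equation}
In particular $r_\sigma\le C\lambda^{t(\sigma)}$. In equilibrium, \eqref{eq:euler} bounds $P_\sigma(1-P_\sigma)^{-\gamma}$, so $P\le1-1/C$ and $m_\tau\ge1/C$. It follows that, for $\tau\in\sigma^+$,
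\begin{equation}
y_\tau\le CP_\sigma,\qquad e^{-CP_\sigma}\ma_\tau\le m_\tau\le(1-P_\sigma)^\gamma\ma_\tau. \label{eq:mbounds}
\end{equation}
Let $\rho_G$ be the spectral radius of the matrix with entries $\ma(s,s')G(s,s')$.

\begin{lem}\label{lem:welfare}
\begin{enumerate}[(i)]
\item For any $\gamma$, an equilibrium with $\sup_tQ_t<\infty$ is efficient. This applies if $\inf P>0$.
\item If $\gamma\le2$ and $\rho_G>1$, an equilibrium with $\inf P=0$ is inefficient.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a feasible allocation that harms nobody. Let $l_\sigma$ be the fall in the consumption of the young, so that the old gain at most $l_\sigma$. Consumption is bounded, and equilibrium consumption is bounded away from zero. Uniform concavity then gives $\sum_{\tau\in\sigma^+}q_\tau l_\tau\ge q_\sigma(l_\sigma+l_\sigma^2/C)$. For $L_t=\sum_{t(\sigma)=t}q_\sigma l_\sigma$, we obtain
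\begin{equation*}
L_{t+1}-L_t\ge\frac1C\sum_{t(\sigma)=t}q_\sigma l_\sigma^2\ge\frac{L_t^2}{CQ_t}.
\end{equation*}
The initial old require $L_0\ge0$, and $L_t\le CQ_t$ is bounded. Hence $L_t=0$ for all $t$, so $l\equiv0$ and nobody gains. The last claim follows from $Q_t\le1/\bar P_t$.

(ii) Let $h\gg0$ be the right Perron vector for $\rho_G$, with $\max h=1$. Choose $\delta\in(0,1)$ such that $e^{-C\delta}\rho_G\ge1+\delta$, with $C$ as in \eqref{eq:mbounds}, and put $\epsilon_\sigma=\max\{\delta h_\sigma-y_\sigma,0\}$. By \eqref{eq:mbounds}, $\inf y=0$, so $\epsilon\not\equiv0$. If $\epsilon_\sigma>0$, then $P_\sigma<\delta$ and
\begin{equation*}
\sum_{\tau\in\sigma^+}m_\tau G_\tau\epsilon_\tau\ge(1+\delta)\delta h_\sigma-P_\sigma\ge(1+\delta)\epsilon_\sigma\ge\epsilon_\sigma+\epsilon_\sigma^2.
\end{equation*}
Lemma~\ref{lem:transfer} applies.
\end{proof}

\begin{lem}\label{lem:necessity}
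If $\rho\ge1$, every equilibrium has $\inf P>0$ and a positive bubble at every node.
\end{lem}

\begin{proof}
Let $h\gg0$ be the right Perron vector for $\rho$, with $\max h=1$, and put $n_\sigma=P_\sigma/(r_\sigma h_\sigma)$. Dividing \eqref{eq:euler} by $r_\sigma$ and using \eqref{eq:mbounds} gives $n_\sigma\ge e^{-CP_\sigma}\min_{\tau\in\sigma^+}(n_\tau+1)$. From any node we can therefore follow a path, indexed by $j=0,1,\dots$, on which
\begin{equation*}
n_{j+1}\le e^{CP_j}n_j-1,\qquad P_j\le C\lambda^jP_0\,n_j/n_0.
\end{equation*}
The second inequality is \eqref{eq:cycles}. If the starting price $P_0$ is below a threshold that does not depend on the node, induction gives $C\sum_{l<j}P_l\le\log2$ and $n_j\le2n_0$ for all $j$. Then $P_j\to0$, so eventually $n_{j+1}\le n_j-1/2$, which contradicts $n_j>0$. Hence $\inf P>0$.

It follows that $r_\tau\le C\lambda^{t(\tau)}P_\tau$, and \eqref{eq:pricing} gives $V_\sigma\le CP_\sigma\sum_{t>t(\sigma)}\lambda^t$. The bubble is thus positive at all late nodes. Since $q_\sigma B_\sigma=\sum_{\tau\in\sigma^+}q_\tau B_\tau$, it is positive everywhere.
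\end{proof}

\begin{lem}\label{lem:riskless}
Suppose $\gamma\le2$ and Assumption~\ref{asmp:generic} holds. An equilibrium that supports one-period rollover has $\inf P=0$.
\end{lem}

\begin{proof}
Suppose $P\ge\underline p>0$. Put $\mu=\sup D/P\in(0,1]$ and $Z=\mu P-D\ge0$. Then $\inf Z=0$ and
\begin{equation*}
Z_\sigma=\sum_{\tau\in\sigma^+}m_\tau G_\tau(Z_\tau+\mu r_\tau).
\end{equation*}
Choose nodes $\sigma_n$ with a common state and $Z_{\sigma_n}\to0$, and identify the subtrees that start at them. Since $m_\tau G_\tau\ge1/C$, both $Z$ and $r$ converge to zero at each node of this common tree. Along a subsequence, $P$ converges pointwise to some $p$ with values in $[\underline p,1-1/C]$, and $D$ converges to $\mu p$. With one-period debt, $G_\tau D_\tau$ is the same for all $\tau\in\sigma^+$. So $X_\sigma\coloneqq G_\tau p_\tau$ is also the same for all $\tau\in\sigma^+$, and at a node with state $s$ the limit of \eqref{eq:euler} is
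\begin{equation*}
p_\sigma(1-p_\sigma)^{-\gamma}=\beta X_\sigma\sum_{s'}\Pi(s,s')\bigl(G(s,s')\omega(s')+X_\sigma\bigr)^{-\gamma}.
\end{equation*}
The elasticity of the left side in $p_\sigma$ is at least $1+\gamma\underline p$. The elasticity of the right side in $X_\sigma$ lies in $[1-\gamma,1]\subset[-1,1]$. Take nodes $\sigma,\sigma'$ with the same state, and successors $\tau,\tau'$ with the same state. Then
\begin{equation*}
(1+\gamma\underline p)\,|\log(p_\sigma/p_{\sigma'})|\le|\log(X_\sigma/X_{\sigma'})|=|\log(p_\tau/p_{\tau'})|.
\end{equation*}
These logarithms are bounded, so iterating gives $p_\sigma=p_{\sigma'}$. Every state occurs in the tree by irreducibility. Thus $p$ is a riskless steady state, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The statement about $\rho\ge1$ follows from Lemmas \ref{lem:necessity} and \ref{lem:welfare}(i). One-period rollover means $D_\tau=R_\sigma D_\sigma/G_\tau$, where $R_\sigma=1/\sum_{\tau\in\sigma^+}m_\tau$.

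\step{1}{Necessity and inefficiency.} Suppose an equilibrium supports one-period rollover. Lemmas \ref{lem:riskless} and \ref{lem:necessity} give $\inf P=0$ and $\rho<1$. By \eqref{eq:mbounds}, $R_\sigma\ge\Ra_\sigma(1-D_\sigma)^{-\gamma}$. If $\kappa\ge1$, follow a history that forever repeats a cycle on which the product of $\Ra/G$ is at least one. The debt ratios after successive rounds are positive and satisfy $D_{k+1}\ge D_k(1-D_k)^{-\gamma}$, so they cannot remain below one. Hence $\kappa<1$.

The numbers $\ma(s,s')\Ra(s)$ are transition probabilities. By \eqref{eq:cycles}, the row sums of the $n$th power of the matrix $(\ma G)$ are at least $\kappa^{-n}/C$. Thus $\rho_G>1$, and Lemma~\ref{lem:welfare}(ii) gives inefficiency.

\step{2}{Sufficiency.} Suppose $\rho<1$ and $\kappa<1$, and increase $\lambda<1$ so that $\lambda\ge\kappa$. The value of later rents at autarky prices satisfies
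\begin{equation}
\Va_\sigma=\sum_{\tau\in\sigma^+}\ma_\tau G_\tau(\Va_\tau+r_\tau),\qquad\Va_\sigma\le Cr_\sigma\le C\lambda^{t(\sigma)}. \label{eq:Va}
\end{equation}
Choose $\varepsilon\in(0,1/4)$ with $\varepsilon^\gamma\sup\Va\le1/4$. Let $\mathcal X$ be the set of pairs of functions $(v,D)$ on $\Sigma$ such that
\begin{equation*}
0\le v_\sigma\le\Va_\sigma,\qquad0\le D_\sigma\le\lambda^{t(\sigma)}/2,\qquad v_\sigma+D_\sigma\le1-\varepsilon.
\end{equation*}
It is convex and compact in the product topology. Given $(v,D)\in\mathcal X$, put $P=v+D$ and compute $m$ and $R$ from the second formula in \eqref{eq:euler}. Uniformly on $\mathcal X$, we have $R_\sigma\le\Ra_\sigma\exp(C\lambda^{t(\sigma)})$. Define $\hat D_0=\delta$ and $\hat D_\tau=R_\sigma\hat D_\sigma/G_\tau$. By \eqref{eq:cycles}, $\hat D_\sigma\le C\delta\lambda^{t(\sigma)}\le\lambda^{t(\sigma)}/2$ for a fixed small $\delta>0$. Let $\hat v_\sigma\in(0,1-\hat D_\sigma)$ be the unique solution of
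\begin{equation*}
\hat v_\sigma=(1-\hat D_\sigma-\hat v_\sigma)^\gamma\sum_{\tau\in\sigma^+}\ma_\tau G_\tau(1+y_\tau/\omega_\tau)^{-\gamma}(v_\tau+r_\tau).
\end{equation*}
The sum is at most $\Va_\sigma$, so $\hat v_\sigma\le\Va_\sigma$. If $1-\hat D_\sigma-\hat v_\sigma<\varepsilon$, then $\hat v_\sigma\le1/4$, which gives $1-\hat D_\sigma-\hat v_\sigma\ge1/4$, a contradiction. So $(v,D)\mapsto(\hat v,\hat D)$ maps $\mathcal X$ into itself. It is continuous, because each coordinate depends continuously on finitely many coordinates. The Schauder--Tychonoff theorem gives a fixed point. There $v_\sigma=\sum_\tau m_\tau G_\tau(v_\tau+r_\tau)$ and $D_\sigma=\sum_\tau m_\tau G_\tau D_\tau$. Hence $P=v+D$ solves \eqref{eq:euler} and supports one-period rollover with $D_0=\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

In the i.i.d.\ economy, $\ma_\tau G_\tau=(G/\Ra)\hat\pi_j$ when $\tau$ has state $j$, where $\hat\pi_j\propto\pi_j\xi_j^{1-\gamma}$. Thus $\rho_G=G/\Ra$.

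Suppose (iii) fails. If $\Ra\ge G$, then \eqref{eq:mbounds} gives $Q_{t+1}\le Q_t$. If $\Ra\le G_r$, then Lemma~\ref{lem:necessity} gives $\inf P>0$. In both cases $Q_t$ is bounded in every equilibrium. Then (i) fails by Theorem~\ref{thm:general}, and (ii) fails by Lemma~\ref{lem:welfare}(i).

Suppose (iii) holds. An equilibrium that supports rollover has $\inf P=0$ by Theorem~\ref{thm:general}, so it is inefficient by Lemma~\ref{lem:welfare}(ii). It remains to construct one, which will prove both (i) and (ii). Write $\sigma j$ for the successor of $\sigma$ with state $j$.

\step{1}{Room to choose prices.} With $\psi(y)=(G/\Ra)\,y(1+y/\omega)^{-\gamma}$, equation \eqref{eq:euler} and the one-period bond price are
\begin{equation}
P_\sigma(1-P_\sigma)^{-\gamma}=\sum_j\hat\pi_j\psi(y_{\sigma j}),\qquad b_{1\sigma}=\frac{(1-P_\sigma)^\gamma}{\Ra}\sum_j\frac{\hat\pi_j}{\xi_j}\Bigl(1+\frac{y_{\sigma j}}\omega\Bigr)^{-\gamma}. \label{eq:iid}
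\end{equation}
Because $G_r<\Ra$, the value $\Va$ in \eqref{eq:Va} is finite. Both $\Va$ and $r$ depend only on the date. Because $G>\Ra$, we can choose $\bar p\in(0,1)$ such that $\psi'>0$ on $[0,2\bar p]$ and $\psi(\bar p)>\bar p(1-\bar p)^{-\gamma}$. Choose $T$ such that $\Va_t+r_t<\bar p$ for all $t\ge T$. If $t=t(\sigma)\ge T$ and $P_\sigma\in(\Va_t,\bar p)$, then
\begin{equation*}
\psi(\Va_{t+1}+r_{t+1})\le\Va_t<P_\sigma(1-P_\sigma)^{-\gamma}<\psi(\bar p+r_{t+1}).
\end{equation*}
So the first equation in \eqref{eq:iid} has a solution in which all successors share one price in $(\Va_{t+1},\bar p)$. At that point, the gradients of the two sums in \eqref{eq:iid} are nonzero multiples of $(\hat\pi_j)$ and $(\hat\pi_j/\xi_j)$, which are linearly independent. We can therefore vary the successor prices within $(\Va_{t+1},\bar p)$, keeping the first equation true, so that $b_{1\sigma}$ takes infinitely many values.

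\step{2}{Spanning.} For $t(\sigma)\ge T$ and $0\le n<J$, let $\Gamma_n(\sigma)$ be the determinant of the matrix $(b_{l,\sigma j})$ with rows $l=0,\dots,n$ and columns $j=1,\dots,n+1$. It depends on prices up to date $t(\sigma)+n+1$, and $\Gamma_0=1$. We choose prices date by date so that all these determinants are nonzero.

Start with any prices in $(\Va_T,\bar p)$ at date $T$. Suppose prices have been chosen up to date $t$ and all determinants fixed so far are nonzero. The choice at date $t+1$ fixes the finitely many $\Gamma_n(\sigma)$ with $n\ge1$ and $t(\sigma)+n=t$. In each, only the last row is still open. Its entry $b_{n,\sigma j}$ is a linear combination, with fixed positive coefficients, of the prices $b_{1\nu}$ at the date-$t$ nodes $\nu\succeq\sigma j$. These sets of nodes are disjoint for different $j$, and the cofactor of $b_{n,\sigma(n+1)}$ is $\Gamma_{n-1}(\sigma)\ne0$. Hence $\Gamma_n(\sigma)$ is a nonzero linear form in $(b_{1\nu})_{t(\nu)=t}$. By Step 1, these variables range independently over infinite sets. A nonzero polynomial cannot vanish on a product of infinite sets, so we can make all the forms nonzero at once.

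Solving \eqref{eq:euler} backward from date $T$ completes the equilibrium.

\step{3}{The debt policy.} Since $m\le\ma$, we have $V\le\Va<P$ from date $T$ on. The bubble is therefore positive at every node. Roll over one-period debt until date $T$, with $D_0>0$ so small that $D\le B$ at the finitely many nodes up to that date. On the subtree of each date-$T$ node, keep $D/B$ constant. At each $\sigma$ with $t(\sigma)\ge T$, the condition $\Gamma_{J-1}(\sigma)\ne0$ gives face values $f_{1\sigma},\dots,f_{J\sigma}$ that solve the second equation in \eqref{eq:rollover} at all $J$ successors. The first equation follows from $q_\sigma B_\sigma=\sum_{\tau\in\sigma^+}q_\tau B_\tau$. As $0<D\le B\le P$, the equilibrium supports rollover. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Since $\gamma>2$, we can choose a small $p\in(0,1)$ and then a much smaller $\omega>0$ such that
\begin{equation}
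\frac{\gamma p}{\omega+p}-1>1+\frac{\gamma p}{1-p}. \label{eq:stable}
\end{equation}
Put $\beta=((\omega+p)/(1-p))^\gamma$ and choose $\chi\in(\omega^\gamma/\beta,1)$. Let income grow by the factor $G_\tau=1\pm\varepsilon$ with equal probabilities, and let $r_\sigma=\varepsilon\chi^{t(\sigma)}$. For $\varepsilon>0$ this is an i.i.d.\ economy. As $\varepsilon\to0$, the triple $(\Ra,G_r,G)$ tends to $(\omega^\gamma/\beta,\chi,1)$, so $\Ra<G_r<G$ for small $\varepsilon$.

We look for bounded functions $X$ and $n$ on $\Sigma$, which represent the face value of debt relative to current income and the price--rent ratio of land. Put $D_0=p$, $D_\tau=X_{\tau^-}/G_\tau$, and $P=D+nr$, and define $m$ as in \eqref{eq:euler}. Consider the equations
\begin{equation*}
\log D_\sigma-\log\Bigl(X_\sigma\sum_{\tau\in\sigma^+}m_\tau\Bigr)=0,\qquad n_\sigma-\chi\sum_{\tau\in\sigma^+}m_\tau G_\tau(n_\tau+1)=0.
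\end{equation*}
At $\varepsilon=0$ they are solved by $X\equiv p$ and $n\equiv\chi/(1-\chi)$, with $m_\tau=1/2$. Near this point they define a continuously differentiable map of $(\log X,n,\varepsilon)$ into $\ell^\infty(\Sigma)^2$, because each equation is one of finitely many smooth functions of a bounded number of coordinates.

At $\varepsilon=0$, the first equation does not involve $n$. Its derivative with respect to $\log X$ in the direction $z$ is
\begin{equation*}
\Bigl(1+\frac{\gamma p}{1-p}\Bigr)z_{\sigma^-}+\Bigl(\frac{\gamma p}{\omega+p}-1\Bigr)z_\sigma,
\end{equation*}
where the first term is absent at the root. By \eqref{eq:stable}, this operator is invertible on $\ell^\infty(\Sigma)$. The derivative of the second equation with respect to $n$ is the identity minus $\chi$ times an averaging operator, which is also invertible. The implicit function theorem gives, for small $\varepsilon>0$, a solution that is uniformly close to the constant one. Then $P$ solves \eqref{eq:euler}, $D$ is a one-period rollover, and $p/2<D<P<1$. Lemma~\ref{lem:welfare}(i) shows that the equilibrium is efficient. \qed

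\end{document}
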